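\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}

\title[Stochastic Volterra equations via Lenglart's inequality]{A short proof of strong well-posedness for stochastic Volterra equations with H{\"o}lder diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  A short proof is given of the theorem of Pr{\"o}mel and Scheffels on strong existence and pathwise uniqueness for scalar stochastic Volterra equations with regular kernels and H{\"o}lder diffusion coefficients. Both assertions follow from one estimate, in which Lenglart's inequality links the Yamada--Watanabe bound to It{\^o}'s isometry. The estimate needs no regularity of the kernels in the integration variable.
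\end{abstract}

\maketitle

\section{Introduction}

A stochastic Volterra equation (SVE) is an It{\^o} equation in which past increments are weighted by kernels depending on the present time. For Lipschitz coefficients, its solution theory goes back to Berger and Mizel~\cite{BM80} and Protter~\cite{Pro85}. This note concerns the scalar equation
\begin{equation}\label{eq:SVE}
  X_t = x_0(t)+\int_0^t K_{\mu}(s,t)\mu(s,X_s)\dd s+\int_0^t K_{\sigma}(s,t)\sigma(s,X_s)\dd B_s,\quad t\in [0,T],
\end{equation}
with a Lipschitz drift $\mu$ and a diffusion coefficient $\sigma$ that may be only $1/2$-H{\"o}lder continuous, as in the theorem of Yamada and Watanabe~\cite{YW71}. For singular fractional kernels, pathwise uniqueness can fail with such coefficients, according to the recent preprints \cite{Hub26,Neu26}. For regular kernels, Pr{\"o}mel and Scheffels~\cite[Theorem~2.3]{PS23a} proved that \eqref{eq:SVE} has a unique strong solution. Earlier results cover smooth kernels without drift~\cite{MS15} and a class of $C^1$ convolution kernels~\cite{AJEE19}; convolution equations with jumps are treated in~\cite{AS24}.

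The difficulty is a mismatch of exponents. The difference $Z$ of two solutions is a semimartingale with martingale part $M=\int_0^\cdot K_\sigma(s,s)h_s\dd B_s$, where $h$ is the difference of the diffusion coefficients. Its drift contains the memory term
\begin{equation}\label{eq:memory}
  \int_0^t\partial_2K_\sigma(s,t)h_s\dd B_s .
\end{equation}
The Yamada--Watanabe method bounds $Z$ by its drift in $L^1$, whereas It{\^o}'s isometry bounds \eqref{eq:memory} by $M$ in $L^2$.

The proof in \cite{PS23a} stays in $L^1$. It takes $\int_0^\cdot h\dd B$ as a second unknown, integrates by parts both in \eqref{eq:memory} and in the equation, and solves the resulting pair of weakly singular integral inequalities. This is done once for uniqueness and once more, with the test functions of Gy{\"o}ngy and R{\'a}sonyi~\cite{GR11}, for an Euler scheme of mesh $T2^{-m^5}$. Alternatively, existence can be deduced from uniqueness by means of weak solutions~\cite{PS23b} and the abstract Yamada--Watanabe theorem~\cite{Kur14}. That route requires tightness and a martingale problem, and leaves the uniqueness proof as it is.

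Our observation is that the $L^1$-bound and the $L^2$-bound both hold at all stopping times. By Lenglart's inequality~\cite{Len77}, both therefore pass to moments of order $1/2$, where one can be inserted into the other. The outcome, Proposition~\ref{prop:key}, gives uniqueness at once. It also shows that the solutions for mollified $\sigma$ form a Cauchy sequence, uniformly in time. The second unknown, the integrations by parts, the singular Gr{\"o}nwall and Bihari inequalities and the time discretization all disappear, and no weak solutions are used. Only standard stochastic calculus is quoted; even Lenglart's inequality is proved below.

The individual tools are not new. The test functions are a variant of those in~\cite{YW71}. The semimartingale decomposition is due to Protter~\cite{Pro85}, and the routine bounds of Lemma~\ref{lem:moments} are proved along the lines of \cite[Section~3]{PS23a}. Approximating the coefficients is classical, see \cite{KN88} and, for SVEs, \cite{PS23b}. Moments of order less than one give uniform error bounds for ordinary It{\^o} equations in~\cite{GR11}, and they underlie the stochastic Gr{\"o}nwall lemma for path-dependent equations~\cite{vRS10}. What appears to be new is their use to control the memory term~\eqref{eq:memory}.

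\medskip

\noindent\textbf{Organization of the paper:} The theorem is stated in Section~\ref{sec:main}, and Section~\ref{sec:properties} collects the standard facts about solutions. Section~\ref{sec:existence} contains the key estimate and the construction of a solution. Uniqueness is deduced in Section~\ref{sec:uniqueness}.

\section{Main result and assumptions}\label{sec:main}

Fix $T\in(0,\infty)$ and a Brownian motion $B$ on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\PP)$ with the usual conditions. Put $\Delta_T:=\{(s,t)\colon 0\le s\le t\le T\}$. A function $K$ on $\Delta_T$ is called absolutely continuous in the first, respectively second, variable if, for all $(s,t)\in\Delta_T$,
\begin{equation*}
  K(s,t)=K(0,t)+\int_0^s\partial_1K(u,t)\dd u,\quad\text{respectively}\quad K(s,t)=K(s,s)+\int_s^t\partial_2K(s,u)\dd u,
\end{equation*}
with an integrable Borel function $\partial_1K$, respectively $\partial_2K$. We write $\partial_{21}K:=\partial_1(\partial_2K)$. The next two assumptions are those of~\cite{PS23a}.

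\begin{assumption}\label{ass:kernels}
  The functions $K_\mu,K_\sigma\colon\Delta_T\to\R$ and $x_0\colon[0,T]\to\R$ are continuous, and there are $\gamma\in(0,\frac12]$, $\alpha\in[0,\frac12)$ and $\epsilon,c,C>0$ with the following properties.
  \begin{enumerate}
    \item[(i)] $K_\mu$ is absolutely continuous in the second variable, with $\partial_2K_\mu$ bounded.
    \item[(ii)] $K_\sigma$ is absolutely continuous in each variable, and $\partial_2K_\sigma\in L^2(\Delta_T)$ is absolutely continuous in the first variable. Moreover, $|K_\sigma(t,t)|\ge c$ for all $t$, and for $0\le s<t\le T$,
    \begin{gather}
      \int_0^s|K_\sigma(u,t)-K_\sigma(u,s)|^{2+\epsilon}\dd u\le C(t-s)^{\gamma(2+\epsilon)},\label{eq:increments}\\
      |\partial_1K_\sigma(s,t)|+|\partial_2K_\sigma(s,s)|+\int_s^t|\partial_{21}K_\sigma(s,u)|\dd u\le C(t-s)^{-\alpha}.\label{eq:derivatives}
    \end{gather}
    \item[(iii)] $x_0$ is H{\"o}lder continuous of every order $\beta\in(0,\gamma)$.
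  \end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:coefficients}
  The functions $\mu,\sigma\colon[0,T]\times\R\to\R$ are measurable, and there are $\xi\in[0,\frac12]$ and $C_{\mu,\sigma},C_\mu,C_\sigma>0$ such that, for all $t,x,y$,
  \begin{enumerate}
    \item[(i)] $|\mu(t,x)|+|\sigma(t,x)|\le C_{\mu,\sigma}(1+|x|)$,
    \item[(ii)] $|\mu(t,x)-\mu(t,y)|\le C_\mu|x-y|$ and $|\sigma(t,x)-\sigma(t,y)|\le C_\sigma|x-y|^{\frac12+\xi}$.
  \end{enumerate}
\end{assumption}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and set $Y_t^*:=\sup_{s\le t}|Y_s|$ and $\inf\emptyset:=\infty$. Let $\cH^q$ be the Banach space of progressively measurable processes in $L^q(\Omega\times[0,T])$. For $b,h\in\cH^2$ define
\begin{equation*}
  I_t(b,h):=\int_0^tK_\mu(s,t)b_s\dd s+\int_0^tK_\sigma(s,t)h_s\dd B_s .
\end{equation*}
This process has a continuous modification (Lemma~\ref{lem:decomposition}), which is always the one meant. For $p\ge2$, a \emph{(strong) $L^p$-solution} of \eqref{eq:SVE} is a process $X\in\cH^p$ on the given space that is indistinguishable from $x_0+I(\mu(\cdot,X),\sigma(\cdot,X))$. It is \emph{unique} if every $L^p$-solution is indistinguishable from it. If $X\in\cH^p$ satisfies \eqref{eq:SVE} only almost surely for each fixed $t$, then the right-hand side is a modification of $X$ and a solution in the above sense, so the convention loses nothing.

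\begin{theorem}[{\cite[Theorem~2.3]{PS23a}}]\label{thm:main}
  Let Assumptions~\ref{ass:kernels} and~\ref{ass:coefficients} hold and let $p>\max\{\frac1\gamma,1+\frac2\epsilon\}$. Then \eqref{eq:SVE} has a unique strong $L^p$-solution $X$. Its paths are H{\"o}lder continuous of every order $\beta\in(0,\gamma)$, it satisfies $\sup_{t\le T}\E[|X_t|^q]<\infty$ for all $q\in[1,\infty)$, and $X-x_0$ is a semimartingale.
\end{theorem}

\begin{proof}
  In view of Lemma~\ref{lem:reduction}, Theorems~\ref{thm:existence} and~\ref{thm:uniqueness} give a unique $L^2$-solution. It has the listed properties by Lemmas~\ref{lem:decomposition} and~\ref{lem:moments}; in particular it lies in $\cH^p$. As $p>2$, every $L^p$-solution is an $L^2$-solution.
\end{proof}

The local version \cite[Corollary~2.6]{PS23a} follows from the same estimate, see the end of Section~\ref{sec:uniqueness}.

\begin{corollary}\label{cor:local}
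  Theorem~\ref{thm:main} remains true if, for each $n\in\N$, Assumption~\ref{ass:coefficients}~(ii) holds only for $|x|,|y|\le n$, with constants depending on $n$.
\end{corollary}

\section{Properties of a solution}\label{sec:properties}

For existence and uniqueness we use only the following part of the hypotheses.

\begin{assumption}\label{ass:weak}\leavevmode
  \begin{enumerate}
    \item[(i)] $x_0$ is continuous. The kernels are Borel functions, bounded in modulus by a constant $L$ and absolutely continuous in the second variable. For some $g\in L^1([0,T])$,
    \begin{equation}\label{eq:g}
      |\partial_2K_\mu(s,t)|\le g(t)\quad\text{and}\quad|\partial_2K_\sigma(s,t)|\le g(t)|K_\sigma(s,s)|,\qquad(s,t)\in\Delta_T.
    \end{equation}
    \item[(ii)] Assumption~\ref{ass:coefficients} holds with $C_\sigma|x-y|^{\frac12+\xi}$ replaced by $\rho(|x-y|)$, where $\rho$ is continuous and strictly increasing on $[0,\infty)$, $\rho(0)=0$ and $\int_0^1\rho(x)^{-2}\dd x=\infty$.
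  \end{enumerate}
\end{assumption}

\begin{lemma}\label{lem:reduction}
  Assumptions~\ref{ass:kernels} and~\ref{ass:coefficients} imply parts (i) and (ii) of Assumption~\ref{ass:weak}, respectively.
\end{lemma}

\begin{proof}
  For $(s,t)\in\Delta_T$ we have
  \begin{equation*}
    |\partial_2K_\sigma(s,t)|\le g_0(t):=|\partial_2K_\sigma(t,t)|+\int_0^t|\partial_{21}K_\sigma(u,t)|\dd u .
  \end{equation*}
  Tonelli's theorem and \eqref{eq:derivatives} with $t=T$ give $\int_0^Tg_0(t)\dd t\le C\int_0^T(T-s)^{-\alpha}\dd s<\infty$. Take $g:=\sup|\partial_2K_\mu|+g_0/c$ and $\rho(x):=C_\sigma x^{\frac12+\xi}$.
\end{proof}

We use the stochastic Fubini theorem in the following form, see \cite[Theorem~2.2]{Ver12}. Let $\Psi(s,u)$ be measurable for the product of the progressive $\sigma$-algebra in $(\omega,s)$ and the Borel $\sigma$-algebra in $u$, with $\int_0^T\|\Psi(\cdot,u)\|_{\cH^2}\dd u<\infty$. Then $H_u:=\int_0^T\Psi(s,u)\dd B_s$, defined for almost every $u$, has a jointly measurable version, and $\int_0^T\int_0^t\Psi(s,u)\dd u\dd B_s=\int_0^tH_u\dd u$ almost surely for each $t$.

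\begin{lemma}\label{lem:decomposition}
  Let Assumption~\ref{ass:weak}~(i) hold and $b,h\in\cH^2$. Then the continuous semimartingale $M+\int_0^\cdot a_u\dd u$ is a modification of $I(b,h)$, where $M_t:=\int_0^tK_\sigma(r,r)h_r\dd B_r$ and
  \begin{equation}\label{eq:a}
    a_u:=K_\mu(u,u)b_u+\int_0^u\partial_2K_\mu(r,u)b_r\dd r+\int_0^u\partial_2K_\sigma(r,u)h_r\dd B_r .
  \end{equation}
  Moreover, $\E\int_0^T|a_u|\dd u\le C(\|b\|_{\cH^2}+\|h\|_{\cH^2})$ with $C$ depending only on $T,L,g$.
\end{lemma}

\begin{proof}
  Insert $K(r,t)=K(r,r)+\int_r^t\partial_2K(r,u)\dd u$ for both kernels and exchange the integrals. This is allowed by \eqref{eq:g}; in particular, $\Psi(r,u):=\1_{\{r\le u\}}\partial_2K_\sigma(r,u)h_r$ satisfies $\|\Psi(\cdot,u)\|_{\cH^2}\le Lg(u)\|h\|_{\cH^2}$. The last claim follows from $\E|a_u|\le L\,\E|b_u|+g(u)(\sqrt T\|b\|_{\cH^2}+L\|h\|_{\cH^2})$. Note that $\int_0^\cdot a_u\dd u=I(b,h)-M$ is adapted, and hence so is its total variation $\int_0^\cdot|a_u|\dd u$.
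\end{proof}

Since the kernels are bounded, the H{\"o}lder and Burkholder--Davis--Gundy (BDG) inequalities, applied with $t$ fixed, give
\begin{equation}\label{eq:basic}
  \E[|I_t(b,h)|^q]\le C_{q,L,T}\int_0^t\E[|b_s|^q+|h_s|^q]\dd s,\qquad q\ge2 .
\end{equation}

\begin{lemma}\label{lem:moments}
  Let Assumptions~\ref{ass:weak}~(i) and~\ref{ass:coefficients}~(i) hold and let $X$ be an $L^2$-solution. For $q\ge2$, $\sup_{t\le T}\E[|X_t|^q]$ is bounded by a constant depending only on $q,L,T,C_{\mu,\sigma}$ and $\sup|x_0|$. Under Assumption~\ref{ass:kernels}, $X$ is H{\"o}lder continuous of every order $\beta\in(0,\gamma)$.
\end{lemma}

\begin{proof}
  Let $b:=\mu(\cdot,X)$, $h:=\sigma(\cdot,X)$ and $\tau_k:=\inf\{t\colon|X_t|\ge k\}$. On $\{t<\tau_k\}$ we have $X_t=x_0(t)+I_t(b\1_{[0,\tau_k)},h\1_{[0,\tau_k)})$. By \eqref{eq:basic}, the bounded function $v(t):=\E[|X_t|^q\1_{\{t<\tau_k\}}]$ satisfies $v(t)\le C+C\int_0^tv(s)\dd s$. Apply Gr{\"o}nwall's lemma and let $k\to\infty$.

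  Thus $\|b_u\|_q$ and $\|h_u\|_q$ are bounded in $u$. Extend the kernels by zero outside $\Delta_T$. For $s<t$, the Minkowski and BDG inequalities yield
  \begin{equation*}
    \|I_t(b,h)-I_s(b,h)\|_q\le C\|K_\mu(\cdot,t)-K_\mu(\cdot,s)\|_{L^1([0,t])}+C\|K_\sigma(\cdot,t)-K_\sigma(\cdot,s)\|_{L^2([0,t])} .
  \end{equation*}
  The interval $[0,s]$ contributes at most $C(t-s)^\gamma$ by Assumption~\ref{ass:kernels}~(i) and \eqref{eq:increments}, and $(s,t]$ at most $C(t-s)^{1/2}$. As $\gamma\le\frac12$ and $q$ is arbitrary, Kolmogorov's criterion and Assumption~\ref{ass:kernels}~(iii) finish the proof.
\end{proof}

\section{Existence of a strong solution}\label{sec:existence}

The goal of this section is the following statement.

\begin{theorem}\label{thm:existence}
  Under Assumption~\ref{ass:weak}, the SVE~\eqref{eq:SVE} has a strong $L^2$-solution.
\end{theorem}

We first recall Lenglart's inequality (\cite{Len77}, \cite[Proposition~IV.4.7]{RY99}) with its usual proof. What matters is that the conclusion is the same for both values of $q$.

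\begin{lemma}\label{lem:Lenglart}
  Let $q\in\{1,2\}$ and $t\in[0,T]$. Let $N,D$ be non-negative continuous adapted processes such that $N_0=0$, $D_0$ is deterministic and $D$ is non-decreasing. If $\|N_\tau\|_q\le\|D_\tau\|_q$ for all stopping times $\tau\le t$, then $\E\sqrt{N_t^*}\le3\,\E\sqrt{D_t}$.
\end{lemma}

\begin{proof}
  For $x>D_0$ let $\tau:=t\wedge\inf\{u\colon N_u\vee D_u\ge x\}$. Then $D_\tau\le x\wedge D_t$, and $N_\tau=x$ on the event $\{N_t^*\ge x>D_t\}$. This event therefore has probability at most $\E[(N_\tau/x)^q]\le\E[(D_\tau/x)^q]\le\E[1\wedge(D_t/x)]$. Hence
  \begin{equation*}
    \PP(N_t^*\ge x)\le\PP(D_t\ge x)+\E[1\wedge(D_t/x)],
  \end{equation*}
  which is trivially true for $0<x\le D_0$ as well. Integrate over $(0,\infty)$ against $\mathrm{d}x/(2\sqrt x)$. The three terms become $\E\sqrt{N_t^*}$, $\E\sqrt{D_t}$ and $2\,\E\sqrt{D_t}$.
\end{proof}

Here is the key estimate.

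\begin{proposition}\label{prop:key}
  Let Assumption~\ref{ass:weak} hold. There is a constant $C$, depending only on $T,L,g,C_\mu$, and for each $\eta>0$ a number $\delta>0$, such that the following holds. If $b,h\in\cH^2$ and $Z:=I(b,h)$ satisfy, almost surely,
  \begin{equation}\label{eq:hypothesis}
    |b_t|\le C_\mu|Z_t|\quad\text{and}\quad|h_t|\le\rho(|Z_t|)+\delta,\qquad t\in[0,T],
  \end{equation}
  then $\E\sqrt{Z_T^*}\le C\sqrt\eta$.
\end{proposition}

\begin{proof}
  As $\rho^{-2}$ is not integrable at $0$, monotone convergence provides $\delta>0$ with
  \begin{equation*}
    J:=\int_0^\eta\frac{\eta-x}{(\rho(x)+\delta)^2}\dd x\ge1 .
  \end{equation*}
  Assume \eqref{eq:hypothesis}, write $Z=M+\int_0^\cdot a_u\dd u$ as in Lemma~\ref{lem:decomposition}, and set
  \begin{equation*}
    A_t:=(1+TL^2)\eta+\int_0^t|a_u|\dd u .
  \end{equation*}
  Let $0\le s\le t\le T$ and let $\tau\le t$ be a stopping time.

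  \textit{Step~1: The drift controls $Z$ in $L^1$.} Define the even function $\phi\in C^2(\R)$ by
  \begin{equation*}
    \phi(0)=\phi'(0)=0,\qquad\phi''(x)=\frac{(\eta-|x|)^+}{J\,(\rho(|x|)+\delta)^2}.
  \end{equation*}
  Then $|\phi'|\le1$ and $\phi'=1$ on $[\eta,\infty)$, so $|x|\le\eta+\phi(x)$. Also $\phi''(Z_u)h_u^2\le\eta$ by \eqref{eq:hypothesis}. Since $\int_0^\cdot\phi'(Z)\dd M$ is a square-integrable martingale, It{\^o}'s formula gives
  \begin{equation}\label{eq:L1}
    \E|Z_\tau|\le\eta+\E\int_0^\tau\Big(\phi'(Z_u)a_u+\tfrac12\phi''(Z_u)K_\sigma(u,u)^2h_u^2\Big)\dd u\le\E A_\tau .
  \end{equation}

  \textit{Step~2: $Z^*+A$ controls the drift in $L^2$.} On $\{u\le\tau\}$, the first two terms of \eqref{eq:a} are together bounded in modulus by $C_\mu(L+Tg(u))Z_\tau^*$, and the third is unchanged if the integration is stopped at $\tau$. By It{\^o}'s isometry and \eqref{eq:g},
  \begin{equation*}
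    \Big\|\int_0^{u\wedge\tau}\partial_2K_\sigma(r,u)h_r\dd B_r\Big\|_2^2\le g(u)^2\,\E\int_0^\tau K_\sigma(r,r)^2h_r^2\dd r=g(u)^2\|M_\tau\|_2^2 .
  \end{equation*}
  Since $|M_\tau|\le Z^*_\tau+A_\tau$, we obtain $\|\1_{\{u\le\tau\}}a_u\|_2\le G(u)\|Z_\tau^*+A_\tau\|_2$ for almost every $u$, where $G:=C_\mu L+(C_\mu T+1)g$ is integrable. With $\Gamma(s,t):=\int_s^tG(u)\dd u$, Minkowski's inequality yields
  \begin{equation}\label{eq:L2}
    \|A_\tau-A_{s\wedge\tau}\|_2=\Big\|\int_s^t\1_{\{u\le\tau\}}|a_u|\dd u\Big\|_2\le\Gamma(s,t)\,\|Z_\tau^*+A_\tau\|_2 .
  \end{equation}

  \textit{Step~3: Moments of order $1/2$.} The function $f(t):=\E\sqrt{A_t}$ is finite by Lemma~\ref{lem:decomposition}. Apply Lemma~\ref{lem:Lenglart} to \eqref{eq:L1} with $N=|Z|$, $D=A$, and to \eqref{eq:L2} with $N=A-A_{s\wedge\cdot}$, $D=\Gamma(s,t)(Z^*+A)$. This gives $\E\sqrt{Z_t^*}\le3f(t)$ and then, the square root being subadditive,
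  \begin{equation*}
    f(t)-f(s)\le\E\sqrt{A_t-A_s}\le3\sqrt{\Gamma(s,t)}\;\E\sqrt{Z_t^*+A_t}\le12\sqrt{\Gamma(s,t)}\,f(t).
  \end{equation*}
  So $f(t)\le2f(s)$ whenever $\Gamma(s,t)\le24^{-2}$. We can split $[0,T]$ into $k$ such intervals, with $k$ depending only on $G$. Therefore
  \begin{equation*}
    \E\sqrt{Z_T^*}\le3f(T)\le3\cdot2^kf(0)=3\cdot2^k\sqrt{(1+TL^2)\eta}.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
  \textit{Step~1: Approximation.} The function $\sigma_n(t,x):=n\int_x^{x+1/n}\sigma(t,y)\dd y$ is Lipschitz in $x$ with constant $n\rho(1/n)$, and $|\sigma_n-\sigma|\le\rho(1/n)$. By \eqref{eq:basic}, the map $\Phi(Y):=x_0+I(\mu(\cdot,Y),\sigma_n(\cdot,Y))$ sends $\cH^2$ to itself, and
  \begin{equation*}
    \|\Phi(Y)_t-\Phi(Y')_t\|_2^2\le C_n\int_0^t\|Y_s-Y'_s\|_2^2\dd s .
  \end{equation*}
  It is thus a contraction for the equivalent norm $(\int_0^Te^{-2C_nt}\|Y_t\|_2^2\dd t)^{1/2}$. The continuous representative $X^n$ of its fixed point solves \eqref{eq:SVE} with $\sigma_n$ in place of $\sigma$. The growth constants of $(\mu,\sigma_n)$ are at most $C_{\mu,\sigma}+\rho(1)$, so $(X^n)$ is bounded in $\cH^4$ by Lemma~\ref{lem:moments}.

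  \textit{Step~2: Convergence.} We have $X^n-X^m=I(b,h)$ with $b=\mu(\cdot,X^n)-\mu(\cdot,X^m)$ and $h=\sigma_n(\cdot,X^n)-\sigma_m(\cdot,X^m)$, and \eqref{eq:hypothesis} holds as soon as $\rho(1/n)+\rho(1/m)\le\delta$. By Proposition~\ref{prop:key}, $(X^n)$ is Cauchy for uniform convergence in probability, so it has a continuous adapted limit $X$. The processes $X^n$, $\mu(\cdot,X^n)$, $\sigma_n(\cdot,X^n)$ converge in measure on $\Omega\times[0,T]$ to $X$, $\mu(\cdot,X)$, $\sigma(\cdot,X)$. Being bounded in $\cH^4$, they converge in $\cH^2$. By \eqref{eq:basic} we may pass to the limit in the equation for each $t$. Both sides are continuous, so $X$ is an $L^2$-solution.
\end{proof}

\section{Pathwise uniqueness}\label{sec:uniqueness}

No further estimate is needed.

\begin{theorem}\label{thm:uniqueness}
  Under Assumption~\ref{ass:weak}, any two $L^2$-solutions $X,X'$ of the SVE~\eqref{eq:SVE} are indistinguishable.
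\end{theorem}

\begin{proof}
  We have $X-X'=I(b,h)$ with $b=\mu(\cdot,X)-\mu(\cdot,X')$ and $h=\sigma(\cdot,X)-\sigma(\cdot,X')$, and \eqref{eq:hypothesis} holds for every $\delta>0$. Let $\eta\to0$ in Proposition~\ref{prop:key}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
  Theorems~\ref{thm:existence} and~\ref{thm:uniqueness} cover more kernels than Assumption~\ref{ass:kernels}. For example, they apply to all bounded Borel kernels that are Lipschitz in $t$, uniformly in $s$, and satisfy $\inf_s|K_\sigma(s,s)|>0$. On the other hand, we do not treat the Osgood-type drifts admitted in the separate uniqueness result \cite[Theorem~5.3]{PS23a}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
  Let $X,X'$ be $L^2$-solutions for two pairs of coefficients of linear growth, both equal to $(\mu,\sigma)$ for $|x|\le n$. Put $\theta:=T\wedge\inf\{t\colon|X_t|\vee|X'_t|\ge n\}$. Let $b,h$ be the differences of the coefficients along $X$ and $X'$, multiplied by $\1_{[0,\theta)}$. Then $Z:=I(b,h)$ equals $X-X'$ on $[0,\theta]$, so \eqref{eq:hypothesis} holds on $[0,T]$ with the local constants and every $\delta>0$. Hence $Z=0$, and it follows that $X=X'$ on the event $\{X_T^*<n\}$. Letting $n\to\infty$ proves uniqueness.

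  Now let $X^n$ be the solution for the coefficients evaluated at $(-n)\vee(x\wedge n)$. By the above, $X^m=X^n$ on $\Omega_n:=\{(X^n)_T^*<n\}$ for $m\ge n$. Lemmas~\ref{lem:decomposition} and~\ref{lem:moments} and Doob's inequality give $\sup_n\E[(X^n)_T^*]<\infty$, so $\PP(\Omega_n)\to1$. Thus $(X^n)$ converges uniformly in probability. It is bounded in $\cH^4$, so the limit solves \eqref{eq:SVE} as in Step~2 of the proof of Theorem~\ref{thm:existence}. The remaining claims follow from Lemmas~\ref{lem:decomposition} and~\ref{lem:moments}, which require only linear growth of the coefficients.
\end{proof}

\end{document}
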